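\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\half{\tfrac12}
\def\AAA{{\cal A}} \def\DD{{\cal D}} \def\KK{{\cal K}} \def\MM{{\cal M}}
\def\SSS{{\cal S}} \def\VV{{\cal V}}
\def\gf{\mathfrak g} \def\rf{\mathfrak r}
\def\Mb{\mathbb M} \def\Lb{\mathbb L} \def\Jb{\mathbb J}
\def\sh{{\rm sh}} \def\cur{{\rm cur}}
\def\tr{\mathop{\rm tr}\nolimits} \def\ad{\mathop{\rm ad}\nolimits}
\def\up{\upsilon^{\oplus}} \def\um{\upsilon^{\ominus}}
\def\upb{\bar\upsilon^{\oplus}} \def\umb{\bar\upsilon^{\ominus}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Light-cone gauge approach to arbitrary supermultiplets\\[4pt]
of fields, currents, and shadows}

\vspace{1cm}
{\bf Abstract}
\end{center}

Unitary lowest-weight multiplets of $so(d,2)$, $d\geq3$, and of the superconformal
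algebras in $d=3,4,5,6$ are considered. The Young symmetry, the R-symmetry
representation and the shortening are arbitrary. For every such multiplet except
the trivial one and the singletons, a light-cone gauge action in $AdS_{d+1}$ with
decoupled Bessel equations is obtained, together with closed expressions for all
generators, including the supercharges. The same spin operators describe the dual
currents and shadows and, at special dimensions, ordinary-derivative conformal
fields. They are derived from the covariant superfield by an explicit change of
variables, which reduces the two-point function to a power of the d'Alembertian.
The light-cone field content is expressed through the character of the multiplet.

\section{Introduction}

The light-cone gauge keeps only the physical components of a field, at the price of
hiding part of its symmetry. In AdS space the formalism was set up by Metsaev
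\cite{M99}. One motivation is the light-cone superstring in $AdS_5\times S^5$
\cite{MT}, whose states are fields of mixed symmetry assembled into supermultiplets.
For totally symmetric bosonic fields, Metsaev obtained in Ref.\cite{M13} a
formulation in which the AdS equations of motion decouple and the generators for
currents and shadows are polynomial in $\partial^i$, $\partial^-$. It covers
conformal fields as well.

This formulation was extended to mixed-symmetry fields in $AdS_5$ in Ref.\cite{M14}.
In Ref.\cite{M15} the problem for arbitrary $d$ was reduced to quadratic equations
for spin operators $\nu$, $W^i$, $\bar W^i$, and these equations were solved for
one-column and two-column Young diagrams. The closest supersymmetric result is the
light-cone formulation of IIB supergravity on $AdS_5\times S^5$ \cite{M99b}.%
\footnote{Massive fields of general symmetry were considered in Ref.\cite{M99},
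without decoupling the equations. For mixed-symmetry continuous-spin fields, which
we do not treat, see Ref.\cite{M21}. The recent Ref.\cite{M26} gives another general
light-cone framework and solves its equations for totally symmetric and
continuous-spin fields.}
We have found in the literature neither a solution of the equations of
Ref.\cite{M15} for a general diagram nor a light-cone formulation of a general
supermultiplet, for example a long multiplet of $psu(2,2|4)$.

We treat all these cases at once. The symmetry algebra is
\begin{equation}\label{algebras}
\gf=so(d,2),\quad osp(N|4),\quad (p)su(2,2|N),\quad F(4),\quad osp(8^*|2N),
\end{equation}
with any $d\geq3$ in the first case and $d=3,4,5,6$ in the others. The multiplet is
any unitary irreducible lowest-weight module other than the trivial module and the
singletons. The excluded modules have $P^aP^a=0$ and do not propagate in the bulk.
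We obtain three results.

\noindent{\bf i}) The spin operators and the supercharges are given by one closed
formula, Eqs.\eqref{nu}--\eqref{susyspin}, valid for long and short multiplets. It
yields decoupled actions for AdS and conformal fields, and generators for currents
and shadows that are polynomial in $\partial^i$, $\partial^-$.

\noindent{\bf ii}) An explicit substitution brings the covariant two-point function
to the form $\Box^\nu$. For short multiplets it separates the gauge components
automatically, so no gauge invariant Lagrangian is needed as an input.

\noindent{\bf iii}) The spectrum of $\nu$ is given by a specialization of the
character of the multiplet.

The form of the bosonic generators, the operators $\nu,W^i,\bar W^i$, the oscillators
for conformal fields and the Bessel map between bulk and boundary are taken from
Refs.\cite{M99,M13,M15}. We also use the standard light-front boost \cite{KS} and the
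$sl(2)$ algebra of conformal mechanics \cite{AFF}. The new step is a second change of
variables, which removes all mixing of components from the generator $K^+$. The
$sl(2)$ algebra then truncates the remaining generators.

Sec.\ref{s2} describes the covariant input. Sec.\ref{s3} presents the spin operators,
actions and 2-point vertices. Sec.\ref{s4} presents the generators and states the
theorem, which is derived in Sec.\ref{s5}. Field contents and examples are in
Sec.\ref{s6}, and open problems in Sec.\ref{s7}. The appendices contain the notation
and the formula for the metric on spin space.

\section{Covariant description of supermultiplets}\label{s2}

{\bf Supercharges}. We denote the R-symmetry algebra by $\rf$. The Poincar\'e
supercharges are split as $Q_A=(Q^+_\alpha,Q^-_\alpha)$, $\alpha=1,\ldots,n$, with
$[J^{+-},Q^\pm]=\pm\half Q^\pm$. For $so(d,2)$ we put $n=0$, $\rf=0$. We write
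$\{Q_A,Q_B\}=2\Gamma_{AB}(P)$ and choose bases such that
\begin{equation}\label{QQ}
\{Q^\pm_\alpha,Q^\pm_\delta\}=2\delta_{\alpha\delta}P^\pm,\qquad
[J^{+i},Q^-_\alpha]=\gamma^i_{\alpha\delta}Q^+_\delta,\qquad
e^{\mp{\rm i}\pi/4}Q^\pm_\alpha\ \hbox{are hermitian}.
\end{equation}
The constants $\gamma^i_{\alpha\delta}$ are then imaginary, and $\{Q^+,Q^-\}$
involves only $P^i$.

{\bf Components}. Let $V$ be an irreducible representation of $so(d-1,1)\oplus\rf$
with Lorentz highest weight ${\bf h}=(h_1,h_2,\ldots)$, integer or half-integer. The
generalized Verma module $\Mb$ is generated from $V$, on which $D=-E_0$ and
$K^a=S=0$. Writing $p^a$ for $P^a$, we identify $\Mb$ with the polynomials in $p^a$
taking values in
\begin{equation}
\VV=\Lambda(\chi_A)\otimes V,\qquad \chi_A=(\theta_\alpha,\eta_\alpha),\qquad
\{\bar\chi_A,\chi_B\}=\delta_{AB}.
\end{equation}
A monomial in the odd oscillators $\chi_A$ stands for the antisymmetrized product of
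the $Q_A$. With $x^a=-\partial/\partial p_a$, the generators are
\begin{align}
&P^a=p^a,\qquad J^{ab}=x^ap^b-x^bp^a+\Sigma^{ab},\qquad
Q_A=\chi_A+\Gamma_{AB}(p)\bar\chi_B,\nonumber\\
&D=x^ap^a+\Delta,\qquad \Delta=d-E_0-\half\chi_A\bar\chi_A,\label{cov}\\
&K^a=-\half x^bx^bp^a+x^aD+\Sigma^{ab}x^b+R^a(p).\nonumber
\end{align}
Here $\Sigma^{ab}$ is the total Lorentz spin on $\VV$, and $R^a(p)$ is the action of
$K^a$ on $\VV\subset\Mb$. For $n=0$ it vanishes. In general, take
$\xi=\epsilon_AQ_A$ with Grassmann parameters $\epsilon_A$, and let
$X_m=(-\ad\xi)^mK^a$. Then $X_2$ is a combination of $D$, $J^{ab}$ and $\rf$, while
$X_3$ is a combination of the $Q_A$ and $X_4$ of the $P^a$. For $v\in V$,
\begin{equation}\label{R}
R^a e^\xi v=\half e^\xi X_2v+\tfrac16\,\frac{d}{ds}e^{\xi+sX_3}\Big|_{s=0}v
-\tfrac1{24}X_4e^\xi v .
\end{equation}
This follows from $K^ae^\xi=e^\xi\sum_m X_m/m!$ and
$e^\xi e^{sX_3}=e^{\xi+sX_3-sX_4/2}$. Thus $R^a$ is at most linear in $p$, and it
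lowers the degree in $\chi$ by 2 or 4.

The operators \eqref{cov} act equally well on any $\VV$-valued function $\Phi(p)$. We
call $\Phi$ the covariant shadow. It is the unconstrained source for a current
superfield of dimension $E_0$. The physical momentum $k^a$ is defined by
$p^a={\rm i}k^a$.

{\bf Unitary multiplets}. Let $\Lb=\Mb/\Jb$ be the irreducible quotient, and assume
that it is unitary. We use two standard facts.

\noindent{\bf a}) A nontrivial unitary conformal primary has $E_0\geq h_1+\frac d2-1$,
with equality only for free fields, on which $P^aP^a=0$ \cite{bounds,CDI}. We apply
this to the superprimary. As $P^aP^a$ commutes with $Q_A$, the condition
\begin{equation}\label{cond}
\nu_0\equiv E_0-\frac d2-h_1>-1
\end{equation}
excludes exactly the trivial module and the singletons. We assume it throughout.

\noindent{\bf b}) The Fourier transform of the Wightman function of the components is
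a positive semidefinite matrix-valued tempered measure $G$ on the closed forward cone.
The form
\begin{equation}\label{G}
(\Phi,\Phi')=\int\Phi^\dagger(k)\,dG(k)\,\Phi'(k)
\end{equation}
on test functions is $\gf$-invariant and defines the Hilbert space of $\Lb$. A
polynomial $f\in\Mb$ lies in $\Jb$ if and only if $Gf=0$.

For $so(d,2)$, fact {\bf b}) is the Laplace transform realization of unitary
lowest-weight modules \cite{Laplace}, in which the finite-energy states are
$e^{-k^0}f$, $f\in\Mb$. A supermultiplet is a finite orthogonal sum of such modules,
and their measures add up to $G$. The multiplication operators $Q_A(p)$ have the
hermiticity \eqref{QQ} on the states $e^{-k^0}f$. These states determine the measure,
so the hermiticity holds on all test functions. The supercharges $S$ are commutators
of $K^a$ with $Q_A$.

\section{Light-cone gauge actions and 2-point vertices}\label{s3}

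{\bf Spin operators}. Let $R^+_0$ be the value of $R^+(p)$ at $p^+=1$, $p^-=p^i=0$.
We define the following constant matrices on $\VV$:
\begin{align}
&\nu=\frac d2-\Delta-\Sigma^{+-},\qquad M^{ij}=\Sigma^{ij},\qquad
U_1=-\frac1{4(\nu+1)}\bigl(\Sigma^{+j}\Sigma^{+j}+2R_0^+\bigr),\label{nu}\\
&W^i=\Sigma^{-i},\qquad \bar W^i=-\half\Sigma^{+i}+[\Sigma^{-i},U_1],\label{W}\\
&\vartheta_\alpha=\theta_\alpha+\bar\theta_\alpha,\qquad q_\alpha=\eta_\alpha,\qquad
\bar q_\alpha=\half\bar\eta_\alpha+[\eta_\alpha,U_1],\label{susyspin}\\
&(d-2)B=2(\nu-1)W^i\bar W^i-2(\nu+1)\bar W^iW^i+M^{ij}M^{ij}.\label{B}
\end{align}
In terms of the spin $\Sigma_V$ of the superprimary,
$\nu=E_0-\frac d2+\eta_\alpha\bar\eta_\alpha-\Sigma_V^{+-}$. Its eigenvalues are
$\nu_0,\nu_0+1,\ldots$, so $\nu+1$ is invertible. The operators $W^i,q_\alpha$ raise
$\nu$ by one, $\bar W^i,\bar q_\alpha$ lower it by one, and
$\vartheta_\alpha,M^{ij},B$ preserve it.

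{\bf Field contents}. We need a hermitian form $\mu$ on $\VV$ for which
\begin{equation}\label{herm}
\nu^\dagger=\nu,\quad W^{i\dagger}=\bar W^i,\quad q_\alpha^\dagger=\bar q_\alpha,\quad
\vartheta_\alpha^\dagger=\vartheta_\alpha,\quad
M^{ij}\hbox{ and }\rf\hbox{ are antihermitian},
\end{equation}
in the sense that $\mu(Xu,u')=\mu(u,X^\dagger u')$. Appendix B gives it as a finite
product of the matrices above. By \eqref{herm}, these operators preserve $\ker\mu$.
They therefore act on the spin space
\begin{equation}
\SSS=\VV/\ker\mu ,
\end{equation}
whose scalar product we write as $\langle\ |\ \rangle$. For long multiplets
$\SSS=\VV$. Short multiplets are described in Sec.\ref{s6}.

An AdS field $|\phi(x,z)\rangle$, a current $|\phi_\cur(x)\rangle$ and a shadow
$|\phi_\sh(x)\rangle$ are unconstrained $\SSS$-valued functions. Conformal fields are
defined when $\nu_0$ is an integer. Their component with eigenvalue $\nu$ is also a
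homogeneous polynomial of degree $\nu-1$ in the oscillators $\up,\um$, and it is
absent for $\nu=0$.%
\footnote{All kets are complex and contain only modes with $k^+>0$. The modes with
$k^+<0$ sit in the bra. Components of half-integer spin anticommute, and the usual
normalization of fermions is $\psi=\sqrt{k^+}\phi$.}

{\bf Actions and vertices}. With $\MM^2$ from Table I, the actions are
\begin{equation}\label{action}
S_{\rm AdS}=\int d^dx\,dz\,\langle\phi|(\Box-\MM^2)|\phi\rangle,\qquad
S_{\rm conf}=\int d^dx\,\langle\phi|(\Box-\MM^2)|\phi\rangle .
\end{equation}
Each component of the AdS field thus obeys its own Bessel equation. The boundary
behaviour is $\phi\sim z^{\nu+1/2}$. Put $t=\Box=-k^ak^a$, and let $t_+^\nu$ equal
$t^\nu$ for $t>0$ and zero for $t<0$. The 2-point vertices are
\begin{equation}\label{vert}
\Gamma^{\cur-\sh}=\int d^dx\,\langle\phi_\cur|\phi_\sh\rangle,\qquad
\Gamma^{\sh-\sh}=\int d^dk\,\langle\phi_\sh|\,t_+^\nu\,|\phi_\sh\rangle .
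\end{equation}
The second one is the Wightman form of the kernel $|x_{12}|^{-2\nu-d}$ of
Ref.\cite{M13}.

\medskip
\noindent{\small{\sf Table I. Ladder operators. In a product such as $W^ie_+$ the
ladder operator acts first, so its $\nu$ is the eigenvalue on the initial state.}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & AdS field & conformal field & shadow & current\\ \hline
$\MM^2$ & $-\partial_z^2+(\nu^2-\frac14)/z^2$ & $\up\upb$ & $t$ & $t$\\ \hline
$\KK$ & $-\half z^2$ & $-2\um\umb$ & $2(t\partial_t+1+\nu)\partial_t$
 & $2(t\partial_t+1-\nu)\partial_t$\\ \hline
$\DD$ & $z\partial_z+\half$ & $\um\upb-\up\umb$ & $-2t\partial_t-1-\nu$
 & $-2t\partial_t-1+\nu$\\ \hline
$e_+$ & $-\partial_z+(\nu+\half)/z$ & $\up$ & $1$ & $t$\\ \hline
$e_-$ & $\partial_z+(\nu-\half)/z$ & $\upb$ & $t$ & $1$\\ \hline
$r_+$ & $-z$ & $-2\um$ & $2\partial_t$ & $2(t\partial_t-\nu)$\\ \hline
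$r_-$ & $z$ & $2\umb$ & $2(t\partial_t+\nu)$ & $2\partial_t$\\ \hline
\end{tabular}
\end{center}}

\section{Light-cone gauge realization of relativistic supersymmetries}\label{s4}

We write $\beta=p^+$. For AdS and conformal fields, $y^-=x^-$ and $y^i=x^i$, and the
formulas below give the generators $X$ at $x^+=0$. At other times they are
$e^{x^+\ad P^-}X$, which is a finite sum. For currents and shadows the formulas hold
for all $x^+$, with
\begin{equation}\label{y}
y^-=x^--x^+\frac{p^-}\beta,\qquad y^i=x^i-x^+\frac{p^i}\beta,\qquad
\partial_t=-\frac{x^+}{2\beta},\qquad t=2\beta p^-+p^ip^i .
\end{equation}
In all cases $[\beta,y^-]=1$, $[p^i,y^j]=\delta^{ij}$, and these variables commute
with the ladder operators. We set $\AAA=\KK-\half y^iy^i$ and
\begin{align}
&M^{\oplus i}=W^ie_++\bar W^ie_-, &&M^{\ominus i}=W^ir_++\bar W^ir_-,
&&M^{-i}=\beta^{-1}(M^{ij}p^j+M^{\oplus i}),\nonumber\\
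&q^\oplus_\alpha=q_\alpha e_++\bar q_\alpha e_-,
&&q^\ominus_\alpha=q_\alpha r_++\bar q_\alpha r_-,
&&\vartheta^i_\alpha=\gamma^i_{\alpha\delta}\vartheta_\delta .
\end{align}
Each column of Table I gives
\begin{equation}\label{ladder}
[\MM^2,\KK]=2\DD,\qquad [\KK,M^{\oplus i}]=M^{\ominus i},\qquad
[\KK,q^\oplus_\alpha]=q^\ominus_\alpha .
\end{equation}
The conformal supercharges are spanned by $S^\pm_\alpha\equiv[K^\pm,Q^\mp_\alpha]$.
The algebra $\rf$ acts by the same matrices as in the covariant description.

\noindent{\bf Kinematical generators},
\begin{align}
&P^+=\beta,\qquad P^i=p^i,\qquad J^{+-}=-y^-\beta,\qquad J^{+i}=-y^i\beta,\label{g1}\\
&J^{ij}=y^ip^j-y^jp^i+M^{ij},\qquad D=y^-\beta+y^ip^i+\tfrac{d-2}2+\DD,\label{g2}\\
&K^+=\AAA\beta,\qquad K^i=\AAA p^i+y^iD+M^{ij}y^j+M^{\ominus i},\label{g3}\\
&Q^+_\alpha=\beta^{1/2}\vartheta_\alpha,\qquad
S^+_\alpha=\beta^{1/2}(y^i\vartheta^i_\alpha+q^\ominus_\alpha).\label{g4}
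\end{align}
\noindent{\bf Dynamical generators},
\begin{align}
&P^-=\frac{\MM^2-p^ip^i}{2\beta},\qquad J^{-i}=y^-p^i-y^iP^-+M^{-i},\label{g5}\\
&Q^-_\alpha=\beta^{-1/2}(p^i\vartheta^i_\alpha+q^\oplus_\alpha),\label{g6}\\
&K^-=\AAA P^-+y^-D+y^iM^{-i}+\beta^{-1}(B-p^iM^{\ominus i}),\label{g7}\\
&S^-_\alpha=-\half\bigl(y^-\beta^{1/2}+\beta^{-1/2}D\bigr)\vartheta_\alpha
+\beta^{-1/2}\bigl[\beta y^iM^{-i}-p^iM^{\ominus i}+B,\ \vartheta_\alpha\bigr].\label{g8}
\end{align}

\noindent{\bf Theorem}. {\it Let $\Lb$ be a unitary irreducible lowest-weight module
of an algebra \eqref{algebras}, neither trivial nor a singleton.

\noindent{\rm 1.} A nonzero hermitian form $\mu$ obeying \eqref{herm} exists. It is
unique up to a real factor, can be chosen positive semidefinite, and is given by
\eqref{mu}.

\noindent{\rm 2.} For each column of Table I, with $\nu_0$ an integer in the case of
conformal fields, the operators \eqref{g1}--\eqref{g8} and $\rf$ satisfy the
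(anti)commutation relations of $\gf$. The actions \eqref{action} and the vertices
\eqref{vert} are invariant.

\noindent{\rm 3.} The substitution $\Phi=T\phi_\sh$, with $T$ given in \eqref{T},
turns the covariant two-point function \eqref{G} into $\Gamma^{\sh-\sh}$. The
one-particle space of $S_{\rm AdS}$ is unitarily equivalent to the Hilbert space of
$\Lb$.

\noindent{\rm 4.} The spectrum of $\nu$ on $\SSS$ and the $so(d-2)\oplus\rf$ content
of each eigenspace are given by \eqref{char}.}

\medskip
We add two comments.

\noindent{\bf i}) By \eqref{y}, all generators for currents and shadows, including
the supercharges, are polynomial in $\partial^i$ and $\partial^-$.

\noindent{\bf ii}) For $n=0$, Eqs.\eqref{nu} and \eqref{W} solve the defining
equations (2.28)--(2.37) of Ref.\cite{M15} for every $\bf h$, using only the Lorentz
generators on $V$. The first six of those equations express covariance and are
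evident. The next three are the coefficients of powers of $t$ in the Lorentz algebra
relation $[M^{\oplus i},M^{\oplus j}]=tM^{ij}$. The last one is \eqref{basic} below.

\section{Derivation of the light-cone gauge formulation}\label{s5}

We conjugate the covariant generators \eqref{cov} as $X\to T^{-1}XT$, where
\begin{equation}\label{T}
T=e^{-a^ip^i/\beta}\,\beta^{-N}\,U(t),\qquad
a^i\equiv\Sigma^{+i},\quad b^i\equiv\Sigma^{-i},\quad N\equiv\Sigma^{+-},
\end{equation}
and $U$ is defined in Step 2. Steps 1--4 show that the result is the shadow column of
Sec.\ref{s4}, acting on $\VV$-valued functions. Closure of the algebra is then
automatic. We use
\begin{equation}\label{abN}
[N,a^i]=a^i,\qquad [N,b^i]=-b^i,\qquad [a^i,b^j]=-\Sigma^{ij}-\delta^{ij}N .
\end{equation}

{\bf Step 1. Light-front boost}. Conjugation by the first factor of $T$ gives
\begin{align}
&x^i\to x^i+\frac{a^i}\beta,\qquad x^-\to x^--\frac{a^jp^j}{\beta^2},\qquad
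N\to N-\frac{a^jp^j}\beta,\nonumber\\
&b^i\to b^i+\frac{\Sigma^{ij}p^j-p^iN}\beta+\frac{p^ia^jp^j-\half p^jp^ja^i}{\beta^2}.
\end{align}
The second factor gives $x^-\to x^-+N/\beta$, $a^i\to\beta a^i$, $b^i\to b^i/\beta$.
After both, $J^{+-}$ and $J^{+i}$ are purely orbital, $J^{ij}$ is unchanged, and
$\Delta$ in $D$ is replaced by $\Delta+N=\frac d2-\nu$. In the variables \eqref{y}
this is \eqref{g1}, \eqref{g2}. Furthermore,
\begin{align}
J^{-i}&\to x^-p^i-x^ip^-+\beta^{-1}\bigl(\Sigma^{ij}p^j+b^i-\half ta^i\bigr),\label{J1}\\
K^+-R^+&\to-\half x^ix^i\beta+x^+\bigl(x^+p^-+x^ip^i+\tfrac d2-\nu\bigr)
+\half\beta a^ia^i=\beta\bigl(\AAA+\half a^ia^i\bigr).\nonumber
\end{align}

The operators $R^+$ and $Q^\pm$ remain multiplication operators. They are unchanged at
the momentum $\hat p$ with $\hat p^+=1$, $\hat p^-=t/2$, $\hat p^i=0$, where both
factors equal one. Their dependence on $\beta$ and $p^i$ at fixed $t$ is fixed by
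their commutators with $J^{+-}=-y^-\beta$ and $J^{+i}=-y^i\beta$. Hence
\begin{align}
&Q^+_\alpha\to\beta^{1/2}\vartheta_\alpha,\qquad
Q^-_\alpha\to\beta^{-1/2}\bigl(p^i\vartheta^i_\alpha+\eta_\alpha
+\half t\bar\eta_\alpha\bigr),\label{Q1}\\
&K^+\to\beta(\AAA+Z),\qquad Z\equiv\half a^ia^i+R^+(\hat p)=Z_0+tZ_1 .
\end{align}
The relation $[D,K^+]=K^+$ implies that $Z_0$ lowers $\nu$ by 2 and $Z_1$ lowers it
by 4.

{\bf Step 2. Removal of $Z$}. Define $U=\sum_{m\geq0}t^mU_m$ by
\begin{equation}\label{U}
U_{-1}=0,\qquad U_0=1,\qquad
U_m=-\frac1{2m(\nu+m)}\bigl(Z_0U_{m-1}+Z_1U_{m-2}\bigr).
\end{equation}
The denominators are invertible by \eqref{cond}, and $U_1$ agrees with \eqref{nu}.
Since $U_m$ lowers $\nu$ by $2m$, the series terminates and $U^{-1}$ is also a
polynomial. For the same reason $2tU'+[\nu,U]=0$. This identity says that $U$ commutes
with $\DD$. It also cancels the terms with $\partial_t$ in $[\KK,U]$, leaving
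\begin{equation}
[\KK,U]=2tU''+2(1+\nu)U'=-ZU ,
\end{equation}
where the last equality is \eqref{U}. Thus $U^{-1}(\KK+Z)U=\KK$, and $K^+$ becomes
$\AAA\beta$. The generators \eqref{g1}, \eqref{g2}, $P^-$ and $\rf$ commute with $U$.

{\bf Step 3. Truncation}. Conjugation by $U$ could produce high powers of $t$ in
\eqref{J1} and \eqref{Q1}. The following lemma shows that it does not.

\smallskip
\noindent{\bf Lemma}. {\it If a matrix polynomial $F(t)$ satisfies
$(\ad\KK)^{m+1}F=0$, then $\deg F\leq m$.}

\noindent{\it Proof}. A constant vector $u$ is annihilated by $\KK$, so
$\KK^{m+1}(Fu)=0$. Now $\KK\,t^ju'=2j(j+\nu)t^{j-1}u'$ for constant $u'$, and $j+\nu$
is invertible for $j\geq1$. Hence $\deg Fu\leq m$. \hfill$\square$
\smallskip

From $[K^+,Q^+]=0$ and the Lemma, $U^{-1}\vartheta_\alpha U$ is constant. It therefore
equals $\vartheta_\alpha$. Next let
\begin{equation}
F^i=U^{-1}(b^i-\half ta^i)U,\qquad
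F_\alpha=U^{-1}(\eta_\alpha+\half t\bar\eta_\alpha)U .
\end{equation}
Using $[\AAA,p^i]=y^i$ and $[\MM^2,\KK]=2\DD$, we find
\begin{align}
K^i&=[K^+,J^{-i}]=\AAA p^i+y^iD+M^{ij}y^j+[\KK,F^i],
&[K^+,K^i]&=\beta(\ad\KK)^2F^i,\nonumber\\
S^+_\alpha&=[K^+,Q^-_\alpha]=\beta^{1/2}\bigl(y^i\vartheta^i_\alpha+[\KK,F_\alpha]\bigr),
&[K^+,S^+_\alpha]&=\beta^{3/2}(\ad\KK)^2F_\alpha .
\end{align}
Both commutators in the right column vanish in $\gf$. By the Lemma, $F^i$ and
$F_\alpha$ are linear in $t$, so they can be computed from $U=1+tU_1+O(t^2)$:
\begin{equation}
F^i=W^i+t\bar W^i,\qquad F_\alpha=q_\alpha+t\bar q_\alpha ,
\end{equation}
with the operators \eqref{W}, \eqref{susyspin}. This establishes
\eqref{g3}--\eqref{g6}.

{\bf Step 4. The generators $K^-$ and $S^-$}. The expression \eqref{g7} satisfies
\[
[\beta,K^-]=D-J^{+-},\quad [p^j,K^-]=J^{-j},\quad [K^-,J^{+j}]=K^j,\quad
[J^{+-},K^-]=-K^-,
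\]
whatever $B$ is. These relations fix $K^-$ up to a term $B/\beta$, with $B$
independent of $\beta$, $p^i$, $y^-$, $y^i$. To find $B$, we use
$[K^i,J^{-j}]=-\delta^{ij}K^-$. We move all $y$'s to the left and keep the terms
containing neither $y$ nor the transverse momenta. Multiplied by $\beta$, these terms
are
\begin{align*}
K^iJ^{-j}:&\quad -\half\delta^{ij}\KK\MM^2+M^{\ominus i}M^{\oplus j},\\
J^{-j}K^i:&\quad M^{ji}\bigl(\DD+\tfrac{d-4}2\bigr)+M^{jl}M^{il}+M^{\oplus j}M^{\ominus i},\\
K^-:&\quad \half\KK\MM^2+B .
\end{align*}
Hence $[M^{\oplus j},M^{\ominus i}]=\delta^{ij}B+M^{ij}(\DD+\frac{d-4}2)-M^{jl}M^{il}$.
Insert the shadow column of Table I and symmetrize in $i,j$. All terms with $t$ or
$\partial_t$ cancel, and we get
\begin{equation}\label{basic}
(\nu-1)(W^i\bar W^j+W^j\bar W^i)-(\nu+1)(\bar W^iW^j+\bar W^jW^i)
=\delta^{ij}B+\half\{M^{il},M^{lj}\}.
\end{equation}
The trace of \eqref{basic} is \eqref{B}. Finally, \eqref{g8} is the commutator of
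\eqref{g7} with $\beta^{1/2}\vartheta_\alpha$, since $\vartheta_\alpha$ commutes with
$\MM^2$, $\KK$, $\DD$, while $[y^-,\beta^{1/2}]=-\half\beta^{-1/2}$ and
$[D,\beta^{1/2}]=-\half\beta^{1/2}$.

{\bf Step 5. Two-point function}. Substitute $\Phi=T\phi_\sh$ in \eqref{G}, in the
region $k^+>0$. The generators $J^{+-}$, $J^{+i}$ are now orbital and act transitively
on each surface of constant $t$. Therefore the measure becomes $g(t)\,d^dk$, with $g$
supported at $t\geq0$.

Consider the block of $g$ between eigenvalues $\nu$ and $\nu'$. Dilatation invariance
gives $tg'=\lambda g$ with $\lambda=\half(\nu+\nu')$. Since $\lambda>-1$, no term
concentrated at $t=0$ is allowed, and the block is a constant matrix times
$t_+^\lambda$.

Invariance under $K^+$ says that $\KK$ is symmetric. Take the first test function to be
constant on the support of the second. Then, as distributions on the whole $t$ axis,
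\begin{equation}
0=(tg)''-(1+\nu')g'=(\lambda-\nu')g' .
\end{equation}
The derivative of $t_+^\lambda$ is nonzero, also for $\lambda=0$. So the block vanishes
unless $\nu=\nu'$, and we conclude that
\begin{equation}\label{Gdiag}
T^\dagger\,dG\,T=\mu\,t_+^\nu\,d^dk ,
\end{equation}
where $\mu$ is constant, positive semidefinite, and makes $\nu$ hermitian.

The set $k^+=0$ does not contribute to $G$. Its intersection with the cone is a null
ray together with the origin. A Lorentz transformation moves the ray into the set
$t=0$, $k^+>0$, which has measure zero. An atom at the origin is forbidden by
dilatation invariance, all dimensions being positive. In particular $\mu\neq0$.

The orbital Lorentz generators are antihermitian for \eqref{Gdiag} by themselves.
Invariance under $J^{ij}$, $\rf$ and $Q^+$ thus gives the rules \eqref{herm} for
$M^{ij}$, $\rf$ and $\vartheta_\alpha$. Invariance under $J^{-i}$ and $Q^-$ says that
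$F^i$ and $F_\alpha$ are hermitian for $\mu t^\nu$. The parts of these two conditions
that lower $\nu$ are $W^{i\dagger}=\bar W^i$ and $q_\alpha^\dagger=\bar q_\alpha$. This
proves the existence and positivity of $\mu$. Its uniqueness is proved in Appendix B.
The components in $\ker\mu$ drop out of \eqref{Gdiag}, and from now on we work on
$\SSS$.

{\bf Step 6. Currents, AdS fields, and conformal fields}. By \eqref{ladder}, it
suffices to intertwine $\MM^2$, $\KK$ and $e_\pm$ with their shadow counterparts.

\noindent{\bf i}) For $t>0$, the map $\phi_\cur=t^\nu\phi_\sh$ takes the shadow column
to the current column, and $\Gamma^{\sh-\sh}$ to $\Gamma^{\cur-\sh}$. The commutation
relations and the invariance of $\Gamma^{\cur-\sh}$ are identities between differential
operators polynomial in $t$. They therefore hold for all $t$.

\noindent{\bf ii}) For $\phi_\sh$ smooth and compactly supported inside the cone, define
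the AdS field at $x^+=0$ by
\begin{equation}\label{Hankel}
\phi=\frac1\beta\int_0^\infty dt\,H_\nu(z,t)\,\phi_\sh,\qquad
H_\nu=\sqrt z\,t^{\nu/2}J_\nu(z\sqrt t).
\end{equation}
On shadows $y^-=\beta(-\partial_\beta)\beta^{-1}$ at fixed $t$, so the factor $1/\beta$
turns $y^-$ into $x^-$. With the operators of the AdS column, the Bessel identities read
\begin{equation}
\MM^2H_\nu=tH_\nu,\quad e_+H_\nu=H_{\nu+1},\quad e_-H_\nu=tH_{\nu-1},\quad
\KK H_\nu=2(t\partial_t+1-\nu)\partial_tH_\nu .
\end{equation}
The last operator is the transpose of the shadow $\KK$. Hence \eqref{Hankel} intertwines
all generators. A failure of a commutation relation would give an ordinary differential
operator in $z$ annihilating $H_\nu(z,t)$ for every $t>0$. These functions are linearly
independent, so that operator is zero.

For $\nu>-1$ the Hankel transform is unitary. Thus
$\int dz\,|\int dt\,H_\nu f|^2=2\int dt\,t^\nu|f|^2$, and the range is dense. Since
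$d^dk=dk^+d^{d-2}k\,dt/2k^+$, the map \eqref{Hankel} identifies $\Gamma^{\sh-\sh}$, up
to a constant, with the light-cone norm
$\int k^+dk^+d^{d-2}k\,dz\,\langle\phi|\phi\rangle$. This proves part 3.

\noindent{\bf iii}) Let $\nu_0$ be an integer, so that $\nu\geq0$. The solutions of
$t^\nu\phi_\sh=0$ are combinations of $f_j=(-\partial_t)^j\delta(t)$,
$0\leq j\leq\nu-1$. They satisfy
\begin{equation}
tf_j=jf_{j-1},\qquad \KK f_j=-2(\nu-1-j)f_{j+1}.
\end{equation}
This space is preserved by $\MM^2$ and $\KK$, and $e_\pm$ map it into the corresponding
space for $\nu\pm1$. It is therefore a $\gf$-submodule. The identification
$f_j\leftrightarrow(\up)^{\nu-1-j}(\um)^j$, with the same factor $1/\beta$ as above,
gives the conformal field column.

\noindent{\bf iv}) Both Lagrangians \eqref{action} equal
$\langle\phi|2\beta(\partial^--P^-)|\phi\rangle$, and $e^{x^+\ad P^-}X$ commutes with
$\partial^--P^-$. Invariance therefore follows if the generators have the correct
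hermiticity in the light-cone norm. For AdS fields this is a consequence of {\bf ii}).
For conformal fields it suffices to check $P^a$, $J^{ab}$, $D$, $K^+$, $Q^\pm$ and
$\rf$, which generate $\gf$. Their hermiticity follows from \eqref{herm} and the
oscillator relations $\MM^{2\dagger}=\MM^2$, $\KK^\dagger=\KK$, $\DD^\dagger=-\DD$,
$e_+^\dagger=e_-$. This proves part 2.

\section{Field contents and examples}\label{s6}

{\bf Spectrum of $\nu$}. Let $g$ be a transverse rotation combined with an R-symmetry
transformation, and let $\det$ refer to the vector representation of $so(d-2)$. Then,
order by order in $w$,
\begin{equation}\label{char}
\tr_\SSS(w^\nu g)=w^{-d/2}(1-w^2)\det(1-wg)\,
\lim_{\rho\to1}\,(1-\rho)\tr_\Lb\bigl(w^{-D-J^{+-}}\rho^{J^{+-}}g\bigr).
\end{equation}
In words, the field content is the numerator of the character of $\Lb$, graded by the
twist $-D-J^{+-}$.

To prove \eqref{char}, note that $\beta,p^i,t$ have twists $0,1,2$, and that the twist
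on $\VV$ is $\nu+\frac d2$. Each twist eigenspace of $\Lb$ is a finitely generated
graded module over $\mathbb C[\beta]$. The limit in \eqref{char} counts its free
generators, and so equals the character of $\Lb/(\beta-1)\Lb$.

By fact {\bf b}) and \eqref{Gdiag}, $f\in\Jb$ if and only if $T^{-1}f$ takes values in
$\ker\mu$. This kernel is spanned by vectors $u$ of definite statistics. For such $u$,
the function $\beta^mTu$ is a polynomial for a suitable $m\in\half\mathbb Z$, and it
lies in $\Jb$. At $\beta=1$, the matrices $T^{\pm1}$ are polynomial in $p^i,t$, preserve
the twist and commute with $g$. Hence $T^{-1}$ identifies $\Lb/(\beta-1)\Lb$ with
$\SSS\otimes\mathbb C[p^i,t]$. This is \eqref{char}, and part 4 is proved.

For a long multiplet, $\Lb=\Mb$, Eq.\eqref{char} gives $\SSS=\VV$ and
\begin{equation}
\tr_\SSS w^\nu=2^n(1+w)^n\,w^{E_0-d/2}\,\tr_Vw^{-\Sigma_V^{+-}} .
\end{equation}
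For the Konishi multiplet of $psu(2,2|4)$ this is $2^8(1+w)^8w^{E_0-2}$.

For a short multiplet one adds the contributions of its conformal primaries, which are
listed in Ref.\cite{CDI}. Let $\chi_{\bf h}(w)$ be the trace of $w^{-\Sigma^{+-}}$ in the
Lorentz representation $\bf h$. A long primary of dimension $E$ contributes
$w^{E-d/2}\chi_{\bf h}(w)$. A conserved current whose first $r$ rows are equal, with $r$
maximal and $E=h_1+d-r-1$, has the character given in Ref.\cite{Dolan}. It contributes
\begin{equation}\label{short}
\sum_{j=0}^r(-1)^jw^{E+j-d/2}\chi_{{\bf h}_j}(w),
\end{equation}
where ${\bf h}_j$ is $\bf h$ with each of $h_{r-j+1},\ldots,h_r$ lowered by one.

{\bf Conformal fields}. The number of on-shell degrees of freedom of $S_{\rm conf}$ is
$\tr_\SSS\nu$. For a conformal gauge field of any symmetry dual to a unitary conserved
current, \eqref{short} gives
\begin{equation}
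\tr_\SSS\nu=\sum_{j=0}^r(-1)^j\bigl(E+j-\tfrac d2\bigr)\dim{\bf h}_j .
\end{equation}
For spin $s$ in $d=4$ this is the known value $s(s+1)$ \cite{FT}.

The link with covariant higher-derivative actions, such as those of
Refs.\cite{FT,Vas}, is direct. For integer $\nu_0$, Eq.\eqref{Gdiag} shows that the
density of $G$ inside the cone is a rational function with poles at most at $k^+=0$.
Lorentz covariance excludes these poles. The density is thus a polynomial and defines a
local invariant action for $\Phi$. The substitution $T$ turns its equations into
$\Box^\nu\phi_\sh=0$, which are the equations solved in Step 6.

{\bf Vector field}. Take $n=0$, $\kappa=E_0-\frac d2$, and
$\Sigma^{ab}=\alpha^a\bar\alpha^b-\alpha^b\bar\alpha^a$ on the span of the $\alpha^a$.
The states $\alpha^+,\alpha^i,\alpha^-$ have $\nu=\kappa-1,\kappa,\kappa+1$. We have
$W^i\alpha^+=-\alpha^i$, $W^i\alpha^j=\delta^{ij}\alpha^-$ and
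$U_1\alpha^-=\frac{d-2}{4\kappa}\alpha^+$. Therefore
\begin{equation}
\bar W^i\alpha^j=-\frac{2\kappa+d-2}{4\kappa}\,\delta^{ij}\alpha^+,\qquad
\bar W^i\alpha^-=\frac{2\kappa-d+2}{4\kappa}\,\alpha^i .
\end{equation}
The two fractions are $r_z^2$ and $r_\zeta^2$ of Table II in Ref.\cite{M13}, at $s=1$,
$N_z=N_\zeta=0$. At $E_0=d-1$ the state $\alpha^-$ becomes null, and the Maxwell field
remains.

{\bf Supermultiplets of $osp(1|4)$}. Here $n=1$, $d=3$, and \eqref{QQ} implies
$[a,\eta]=\gamma\theta$ with $\gamma^2=-\half$. Let $h_1=s>0$ and
$\sigma=\nu_0+1=E_0-s-\half$. Let $v\in V$ have $Nv=sv$ and unit norm. From \eqref{W} and
\eqref{susyspin},
\begin{equation}
\bar WWv=\frac{s(\sigma+s-\half)}{2\sigma}\,v,\qquad
\bar qq\vartheta v=\half\vartheta v,\qquad
\bar qWv=-\frac{\gamma s}{2\sigma}\,\vartheta v .
\end{equation}
The Gram determinant of $Wv$ and $q\vartheta v$ is
$s(E_0-\half)(E_0-s-1)/4\sigma^2$. This reproduces the unitarity bound $E_0\geq s+1$ and
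the shortening at its endpoint \cite{Heid}.

{\bf Maximal supergravities}. Table II lists the contributions to \eqref{char} for two
stress tensor multiplets. In $d=4$ the total agrees with the operator
$\nu^2=(\chi\tau-2)^2$ found for the lowest Kaluza--Klein level in Ref.\cite{M99b}. The
last row counts the states of linearized conformal supergravity.

\medskip
\noindent{\small{\sf Table II. Contributions to $\tr_\SSS w^\nu$ for the stress tensor
multiplets.}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $psu(2,2|4)$, $AdS_5$ & $osp(8^*|4)$, $AdS_7$\\ \hline
scalars & $20+20w+2w^2$ & $14w$\\
spinors & $40(1+w)+8(w+w^2)$ & $32(w+w^2)$\\
vectors & $15(1+2w)$ & $10(w+4w^2)$\\
self-dual forms & $12(1+w+w^2)$ & $5(3w+4w^2+3w^3)$\\
gravitini & $8(1+w)^2$ & $4(2w+8w^2+6w^3)$\\
graviton & $1+2w+2w^2$ & $w+4w^2+9w^3$\\ \hline
total & $16(6+8w+2w^2)$ & $16(5w+8w^2+3w^3)$\\ \hline
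$\tr_\SSS\nu$ (bosons $+$ fermions) & $96+96$ & $240+240$\\ \hline
\end{tabular}
\end{center}}

\section{Conclusions}\label{s7}

We have extended the light-cone formulation of Ref.\cite{M13} from totally symmetric
bosonic fields to every unitary lowest-weight multiplet and supermultiplet that
propagates in $AdS_{d+1}$, $d\geq3$. The spin operators require only the first
coefficient $U_1$ of the change of variables, however large the multiplet is.

Two problems remain open. The first concerns non-unitary multiplets. Steps 1--4 need
only that $\nu$ have no negative integer eigenvalue. When it has one, the recursion
\eqref{U} can fail, as the vector field with $\kappa=0$ shows, and we have not studied
this case. The second concerns interactions. The generators of Sec.\ref{s4} are the
free-field input needed for light-cone cubic vertices of long $psu(2,2|4)$ multiplets
and of superconformal higher-spin fields.

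\appendix
\section{Notation}

The metric is mostly positive, $X^\pm=(X^{d-1}\pm X^0)/\sqrt2$, and
$X^aY^a=X^+Y^-+X^-Y^++X^iY^i$, $i=1,\ldots,d-2$. The AdS metric is
$z^{-2}(dx^adx^a+dz^2)$. We identify $p^a=\partial^a$, so that $[p^a,x^b]=\eta^{ab}$ and
$p^{a\dagger}=-p^a$. Also $\beta^{1/2}=e^{{\rm i}\pi/4}\sqrt{k^+}$. The $so(d,2)$
generators are antihermitian and are normalized as in Ref.\cite{M13}:
\begin{align}
&[D,P^a]=-P^a,\qquad [D,K^a]=K^a,\qquad [P^a,K^b]=\eta^{ab}D-J^{ab},\nonumber\\
&[X^a,J^{bc}]=\eta^{ab}X^c-\eta^{ac}X^b\quad(X=P,K),\qquad
[J^{ab},J^{ce}]=\eta^{bc}J^{ae}+3\hbox{ terms}.
\end{align}
The bosonic oscillators obey $[\bar\alpha^a,\alpha^b]=\eta^{ab}$,
$[\upb,\um]=[\umb,\up]=1$, $(\up)^\dagger=\upb$ and $(\um)^\dagger=\umb$. The scalar
product for conformal fields includes the indefinite Fock product of the $\upsilon$'s.

\section{Metric on spin space}

We show that \eqref{herm} determines $\mu$ up to a factor. Let $V_0\subset V$ be the
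eigenspace $\Sigma_V^{+-}=h_1$. It is irreducible under $so(d-2)\oplus\rf$, so the
restriction of $\mu$ to $V_0$ is a multiple of the standard invariant product. The
eigenspace $\nu=\nu_0$ is $\VV_0=\Lambda(\theta)\otimes V_0$. On it $a^i$, $\bar W^i$
and $U_1b^i$ vanish, because they lower $\nu$.

Let $u\in\VV_0$ have degree $j$ in $\theta$, so that $Nu=\ell u$ with
$\ell=h_1+\frac j2$. Write $a^2=a^ia^i$ and $b^2=b^ib^i$. From \eqref{abN},
\begin{align}
&a^ib^iu=-(d-2)\ell u,\qquad [a^i,b^2]=-2b^l\Sigma^{il}-b^i(2N+d-4),\nonumber\\
&a^2b^2u=\bigl(2\Sigma^{il}\Sigma^{il}+(d-2)\ell(2\ell+d-4)\bigr)u .
\end{align}
Substituting these relations in \eqref{B}, we obtain
\begin{equation}
Bu=B_ju-\frac1{d-2}R^+_0b^2u,\qquad
B_j=-\Bigl(h_1+\frac j2\Bigr)\Bigl(E_0-1+\frac j2\Bigr).
\end{equation}
The term with $R_0^+$ lowers the degree in $\theta$. The numbers $B_j$ are distinct,
since \eqref{cond} gives $E_0>\half$. Hence $B$ is diagonalizable on $\VV_0$, with
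spectral projectors
\begin{equation}
\Pi_j=\prod_{0\leq l\leq n,\ l\neq j}\frac{B-B_l}{B_j-B_l}.
\end{equation}
They are hermitian, because $B$ is hermitian by \eqref{B} and \eqref{herm}. The range of
$\Pi_0$ is $V_0$. For $v\in V_0$, the vector
$\Pi_j\vartheta_{\alpha_1}\cdots\vartheta_{\alpha_j}v$ equals
$\theta_{\alpha_1}\cdots\theta_{\alpha_j}v$ up to terms of lower degree. Such vectors
therefore span $\VV_0$.

Modulo the images of the $\eta_\alpha$, the operator $W^i$ acts only on $V$, and
$V=V_0+\sum_i\Sigma^{-i}V$. Thus $\VV=\VV_0+\sum_iW^i\VV+\sum_\alpha q_\alpha\VV$. The
$W^i$ commute with the $q_\alpha$. By induction on $\nu$, the space $\VV$ is spanned by
the vectors
\begin{equation}
u=W^{i_1}\cdots W^{i_l}\,q_{\delta_1}\cdots q_{\delta_m}\,
\Pi_j\,\vartheta_{\alpha_1}\cdots\vartheta_{\alpha_j}v,\qquad v\in V_0 .
\end{equation}
Eigenspaces with different $\nu$ are orthogonal. For $u'$ with $\nu=\nu_0+l+m$, the rules
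\eqref{herm} give
\begin{equation}\label{mu}
\mu(u,u')=\mu\bigl(v,\ \Pi_0\,\vartheta_{\alpha_j}\cdots\vartheta_{\alpha_1}\Pi_j\,
\bar q_{\delta_m}\cdots\bar q_{\delta_1}\bar W^{i_l}\cdots\bar W^{i_1}u'\bigr).
\end{equation}
Both arguments on the right lie in $V_0$. This determines $\mu$ and completes the proof
of part 1 of the Theorem.

\end{document}
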